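\documentclass[11pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\usepackage[margin=27mm]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\def\nn{\nonumber}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\su{\mathfrak{su}}
\def\uu{\mathfrak{u}}
\newcommand{\hyp}[5]{{}_{#1}F_{#2}\left(\genfrac{}{}{0pt}{}{#3}{#4};#5\right)}
\def\mybox{\hfill$\Box$\medskip}
\begin{document}

\begin{center}
{\Large\bf The Poisson kernel for dual Hahn polynomials\\[1mm]
and the fractional Hahn-Fourier transform}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Jafarov, Stoilova and Van der Jeugt evaluated the Poisson kernel $P(t)$ for dual Hahn polynomials with parameters $(\alpha,\beta)$ in the case $\beta=\alpha$, $t=-1$. We express this kernel as a double hypergeometric series for all $t$ and all $\alpha,\beta>-1$. As a function of $t$, it reduces to a bounded number of single hypergeometric series, of any fixed order, if and only if $\alpha,\beta\in\frac12+\Z$. Apart from that case, at a fixed $t\neq0,1$ it is a bounded combination of Racah polynomials if and only if $t=-1$ and $\alpha-\beta$ or $\alpha+\beta$ is an integer. The second of these families comes from a new ${}_4F_3(1)$ evaluation for $\beta=-\alpha$. The results apply to the time evolution of the $\su(2)_\alpha$ Hahn oscillator.
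\end{abstract}

\section{Introduction}

The propagator of a quantum system with equidistant energy levels is a bilinear generating function, or Poisson kernel, of its wavefunctions. For the canonical oscillator it is given by Mehler's formula. For the finite $\su(2)$ oscillator the wavefunctions are Krawtchouk functions, and the propagator, known as the fractional Fourier-Kravchuk transform, is a ${}_2F_1$ series~\cite{AW}.

Jafarov, Stoilova and Van der Jeugt introduced two deformations of this model, based on algebras $\uu(2)_\alpha$~\cite{JSV1} and $\su(2)_\alpha$~\cite{JSV2}. Their wavefunctions are dual Hahn polynomials; the pairs of polynomials behind such models were later classified in~\cite{OV}. The propagator is now governed by
\begin{equation}
P^{\alpha,\beta}_{k,l,N}(t)=\sum_{n=0}^N t^n\binom{\alpha+n}{n}\binom{\beta+N-n}{N-n}
Q_k(n;\alpha,\beta,N)\,Q_l(n;\alpha,\beta,N),
\label{P}
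\end{equation}
where $0\le k,l\le N$, and the Hahn polynomial $Q_k(n)$ is read as a dual Hahn polynomial of degree~$n$. The main result of~\cite[Theorem~7]{JSV2} concerns $\beta=\alpha$ and $t=-1$, a quarter of the period. It states that \eqref{P} then vanishes for odd $k+l+N$, and is otherwise a product of Pochhammer symbols times a terminating Saalsch\"utzian ${}_4F_3(1)$ series, that is, a Racah polynomial. The authors point out that they know of no closed form in general.

Written out, \eqref{P} is a triple sum. Multiple sums for kernels of this kind were studied, mainly for their positivity, by Rahman and by Gasper and Rahman~\cite{Rahman,GR}; related bilinear formulas are found in~\cite{KV}. When the Hahn polynomials are Clebsch-Gordan coefficients, \eqref{P} is a matrix element of $SO(4)$~\cite{Bied}, for which many expansions exist, see e.g.~\cite{MNT}.

In this paper we give a double series for \eqref{P}, valid for all parameters. We have not found it in the literature, although we cannot exclude an equivalent formula among those for $SO(4)$ and the Lorentz group. Our main concern is to decide when the kernel simplifies further. It turns out that the evaluation of~\cite{JSV2} has a companion for $\beta=-\alpha$. Up to integer shifts of $\alpha$ and $\beta$, these two evaluations and the Krawtchouk case $\alpha=\beta=-\frac12$ are the only ones in terms of ${}_2F_1$, ${}_3F_2$ or ${}_4F_3(1)$ series, for any $t\ne0,1$. If $t$ is kept variable, only the Krawtchouk case remains, even when series of higher order and algebraic arguments are allowed. The negative statements are proved by showing that certain difference and differential equations are irreducible. This approach is standard in differential Galois theory~\cite{Singer}; Nakano~\cite{Nakano} recently used that theory to obtain a reduction criterion for Lauricella's $F_C$.

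Section~2 contains the contiguity and ladder relations of the kernel. The four main theorems are stated in section~3. The explicit formulas are proved in section~4, and the two converse statements in sections~5 and~6. Section~7 is a summary.

\section{The Poisson kernel and its ladder relations}

Throughout, $\alpha,\beta>-1$ and $c=\alpha+\beta+1$. The Hahn polynomials~\cite[\S9.5]{KLS}
\[
Q_k(n;\alpha,\beta,N)=\hyp32{-k,k+c,-n}{\alpha+1,-N}{1}
\]
are orthogonal on $\{0,\ldots,N\}$, with weight and squared norm
\[
w(n;\alpha,\beta,N)=\frac{(\alpha+1)_n(\beta+1)_{N-n}}{n!\,(N-n)!},\qquad
h(k;\alpha,\beta,N)=\frac{(k+c)_{N+1}(\beta+1)_k\,k!}{(2k+c)(\alpha+1)_k(N-k+1)_kN!}.
\]
They have the symmetry
\begin{equation}
Q_k(n;\alpha,\beta,N)=(-1)^k\frac{(\beta+1)_k}{(\alpha+1)_k}\,Q_k(N-n;\beta,\alpha,N).
\label{sym}
\end{equation}
We first show that the parameters of the kernel can be shifted by integers.

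\begin{lemm}\label{contig}
The kernel $P^{\alpha,\beta}_{k,l,N}$ is a linear combination of at most eight kernels $P^{\alpha,\beta+1}_{k',l',N'}$, where $k',l',N'$ differ from $k,l,N$ by at most one and the coefficients are rational in $k,l,N$. If $\beta\neq0$, then $P^{\alpha,\beta+1}$ is likewise a combination of kernels $P^{\alpha,\beta}$. The same holds for the parameter $\alpha$, with possible extra factors $t^{\pm1}$.
\end{lemm}

\noindent{\bf Proof.}
Suppress $n$ and $\alpha$ in the notation. The weights satisfy
\begin{align}
w(\beta,N)&=w(\beta+1,N)-w(\beta+1,N-1),\label{w1}\\
\beta(\beta+1)w(\beta+1,N)&=(N+\beta+1-n)^2w(\beta,N)-(N+1-n)^2w(\beta,N+1).\label{w2}
\end{align}
The four terms on the right correspond to four Geronimus and Christoffel relations (cf.~\cite{OV}):
\begin{align*}
Q_k(\beta,N)&=\frac{(k+c)Q_k+kQ_{k-1}}{2k+c}\Big|_{(\beta+1,N)}\\
&=\frac{(k+c)(N-k)Q_k+k(N+k+c)Q_{k-1}}{(2k+c)N}\Big|_{(\beta+1,N-1)},\\
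(N+\beta+1-n)Q_k(\beta+1,N)&=\frac{(k+\beta+1)(N+k+c+1)Q_k+(k+\alpha+1)(N-k)Q_{k+1}}{2k+c+1}\Big|_{(\beta,N)},\\
(N+1-n)Q_k(\beta+1,N)&=(N+1)\frac{(k+\beta+1)Q_k+(k+\alpha+1)Q_{k+1}}{2k+c+1}\Big|_{(\beta,N+1)}.
\end{align*}
In each of them orthogonality leaves only two terms, whose coefficients are fixed by the value at $n=0$ and the leading coefficient. They are used on the support of the corresponding weight, where terms with a vanishing coefficient can be omitted; for $k=0$ the first two read $1=1$. Inserting \eqref{w1} or \eqref{w2} in \eqref{P}, and applying these relations to $Q_k$ and $Q_l$, gives the statement for $\beta$. The one for $\alpha$ follows by~\eqref{sym}.
\mybox

Next we relate neighbouring values of $N$. Put $t=e^{2\tau}$, write $\partial$ or a prime for $d/d\tau$, and let
\begin{gather*}
x=e^{\tau},\quad y=e^{-\tau},\quad u=x-y,\quad v=x+y,\quad
\delta=\tfrac14(\alpha^2-\beta^2),\quad \omega=\tfrac12(\alpha^2+\beta^2),\\
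\kappa=k+\tfrac c2,\quad \lambda=l+\tfrac c2,\quad \nu=N+\tfrac{c+1}2,\quad
A(\nu)=(\nu+\tfrac12-\kappa)(\nu+\tfrac12-\lambda).
\end{gather*}
Thus $A(\nu)=(N+1-k)(N+1-l)$ and $A(-\nu)=(N+k+c)(N+l+c)$. For a sequence $f=f_N$ we write $f^\pm=A(\pm\nu)f_{N\pm1}$. The kernel is normalized as
\[
g_N=\frac{N!^2}{(N-k)!\,(N-l)!}\,e^{(\frac{\alpha-\beta}2-N)\tau}P^{\alpha,\beta}_{k,l,N}(t),\qquad G_N=u\,g_N,
\]
with $g_N=0$ for $N<\max(k,l)$.

\begin{prop}\label{ladder}
Let $\Lambda=u^2(\nu^2-\omega)+8\nu^2+2-4\kappa^2-4\lambda^2$. Then
\begin{equation}
4v\,G^\pm=D^\pm_\nu G,\qquad\text{where}\quad D^\pm_\nu=u^2\partial^2\pm2uv(\nu\partial-\delta)+\Lambda .
\label{lad}
\end{equation}
\end{prop}

\noindent{\bf Proof.}
We work with functions of $(n,m)$, where $N=n+m$. Put $\xi=n-m+\frac{\alpha-\beta}2$ and
\begin{gather*}
\langle\phi,\psi\rangle_N=\sum_{n+m=N}\frac{(\alpha+1)_n(\beta+1)_m}{n!\,m!}\,e^{\xi\tau}\phi\,\psi,\qquad
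L_1\phi=n\phi(n-1,m),\qquad L_2\phi=m\phi(n,m-1),\\
R_1\phi=(n+\alpha+1)\phi(n+1,m),\qquad R_2\phi=(m+\beta+1)\phi(n,m+1).
\end{gather*}
Operators with different indices commute, and
\begin{equation}
\langle L_1\phi,\psi\rangle_{N+1}=x\langle\phi,R_1\psi\rangle_N,\qquad
\langle L_2\phi,\psi\rangle_{N+1}=y\langle\phi,R_2\psi\rangle_N .
\label{adj}
\end{equation}
With $n^{\underline i}=n(n-1)\cdots(n-i+1)$, let
\[
H_k=N^{\underline k}\,Q_k(n;\alpha,\beta,N)=\sum_{i=0}^k\frac{(-k)_i(k+c)_i}{i!\,(\alpha+1)_i}\,n^{\underline i}\,(N-i)^{\underline{k-i}} .
\]
One has $(L_1+L_2)n^{\underline i}=(N-i)n^{\underline i}$ and $(R_1+R_2)n^{\underline i}=(N+c+1+i)n^{\underline i}+i(\alpha+i)n^{\underline{i-1}}$. Comparing coefficients of $n^{\underline i}$ gives the familiar recurrences of Clebsch-Gordan coefficients,
\begin{equation}
(L_1+L_2)H_k=(N-k)H_k,\qquad (R_1+R_2)H_k=(N+k+c+1)H_k .
\label{CG}
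\end{equation}
Write $[\phi]=\langle\phi H_k,H_l\rangle_N$, so that $[1]=g$, $[\xi]=g'$ and $[\xi^2]=g''$. By \eqref{adj} and \eqref{CG}, the quantities $p^{kl}_N=\langle R_1H_k,H_l\rangle_N$ and $q^{kl}_N=\langle R_2H_k,H_l\rangle_N$ are determined by
\begin{equation}
p^{kl}_N+q^{kl}_N=(N+k+c+1)g_N,\qquad xp^{kl}_N+yq^{kl}_N=(N+1-l)g_{N+1}.
\label{pq}
\end{equation}
Now consider $Z=\langle L_1H_k,L_2H_l\rangle_{N+1}=xy\langle R_2H_k,R_1H_l\rangle_{N-1}$. Eliminating $L_2H_l$, $L_1H_k$ or $R_2H_k$ by \eqref{CG} yields, respectively,
\begin{align*}
Z/x&=(N+1-l)p^{lk}_N-[(n+1)(n+\alpha+1)],\\
Z/y&=(N+1-k)q^{kl}_N-[(m+1)(m+\beta+1)],\\
Z/y&=x(N+k+c)p^{lk}_{N-1}-[n(n+\alpha)].
\end{align*}
After solving \eqref{pq}, these become
\begin{align*}
uZ/x&=g^+-y\big((\nu+\tfrac12)^2-\lambda^2\big)g-\tfrac u4\big[(\nu+1+\xi)^2-\alpha^2\big],\\
uZ/y&=x\big((\nu+\tfrac12)^2-\kappa^2\big)g-g^+-\tfrac u4\big[(\nu+1-\xi)^2-\beta^2\big],\\
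uZ/y&=x\big((\nu-\tfrac12)^2-\kappa^2\big)g-g^--\tfrac u4\big[(\nu-1+\xi)^2-\alpha^2\big].
\end{align*}
The first two give
\[
4vg^+=u^2g''+2uv(\nu+1)g'+\big(u^2(\nu+1)^2-u^2\omega-2uv\delta+8(\nu+\tfrac12)^2-4\kappa^2-4\lambda^2\big)g .
\]
Since $u'=v$, $v'=u$ and $v^2=u^2+4$, this is \eqref{lad} with the upper sign. The last two give
\begin{equation}
G^+-G^-=u(\nu G'-\delta G),
\label{first}
\end{equation}
and the lower sign follows.
\mybox

In particular, the pair $(G_N,G_{N+1})$ satisfies the system
\begin{equation}
D^+_\nu G_N=4vA(\nu)G_{N+1},\qquad D^-_{\nu+1}G_{N+1}=4vA(-\nu-1)G_N,
\label{pair}
\end{equation}
which is nonsingular wherever $u\ne0$, i.e.\ for $t\neq0,1,\infty$.

\section{The fractional Hahn-Fourier transform and its closed forms}

Consider the $\su(2)_\alpha$ oscillator of dimension $2N+1$, with Hamiltonian $\hat H$ and position eigenvectors $|q_k)$, $-N\le k\le N$. Let $\tilde P$ denote the kernel \eqref{P} divided by $\sqrt{h(k)h(l)}$. The eigenvectors given in~\cite[Proposition~3]{JSV2} show that, for $k,l\ge1$,
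\begin{equation}
(q_k|\,e^{-i\varphi(\hat H-\frac12)}\,|q_{\pm l})=\tfrac12\tilde P^{\alpha,\alpha}_{k,l,N}(e^{-2i\varphi})
\pm\tfrac12e^{-i\varphi}\tilde P^{\alpha+1,\alpha+1}_{k-1,l-1,N-1}(e^{-2i\varphi}).
\label{frac}
\end{equation}
We call this operator the fractional Hahn-Fourier transform. For $\varphi=-\pi/2$ it is, up to a phase, the transform computed in~\cite{JSV2}. Its matrix elements for every $\varphi$ follow from our first theorem.

\begin{theo}\label{double}
For all $t$, all $\alpha,\beta>-1$ and $0\le k,l\le N$,
\begin{align}
P^{\alpha,\beta}_{k,l,N}(t)={}&\frac{(\beta+1)_k(\beta+1)_l(N+c+1)_k(N+c+1)_l}{(\alpha+1)_k(\alpha+1)_l(-N)_k(-N)_l}
\sum_{j=0}^{\min(k,l)}\frac{(-k)_j(k+c)_j(-l)_j(l+c)_j}{j!\,(\beta+1)_j(N+c+1)_j}\nn\\
&\times\sum_{m=\max(k,l)}^{N}\frac{m+j+c}{m+c}\,
\frac{(\alpha+1)_m(m+c+1)_{N-m}\,(m-j)!\,(t-1)^{m-j}}{(N-m)!\,(m-k)!\,(m-l)!\,(m+c+1)_k(m+c+1)_l},
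\label{dbl}
\end{align}
where the quotient $(m+j+c)/(m+c)$ is $1$ for $j=0$.
\end{theo}

Two reductions to single series are known. One is the theorem of~\cite{JSV2}. The other is the undeformed case of~\cite{AW}, which in the present notation reads
\begin{equation}
P^{-1/2,-1/2}_{k,l,N}(t)=\frac{(\frac12)_N}{2\,N!}\sum_{z=\pm\sqrt t}\frac{(1-z)^{2N+k+l}}{(1+z)^{k+l}}\;
\hyp21{-N-k,-N-l}{-2N}{\frac{-4z}{(1-z)^2}}.
\label{kraw}
\end{equation}
Here is a third one.

\begin{theo}\label{racah}
Let $0<|\alpha|<1$ and $0\le k,l\le N$. Put $K=(N-k)/2$ if $N-k$ is even and $K=(N+k+1)/2$ if it is odd, and define $L$ from $l$ in the same way. With $b_k=2^k(\frac{1+\alpha-k}2)_k/(1+\alpha)_k$,
\begin{equation}
P^{\alpha,-\alpha}_{k,l,N}(-1)=\frac{2^N(1-\alpha)_N}{N!}\,\frac{b_kb_l}{b_N}\;
\hyp43{-K,\,K-N-\frac12,\,-L,\,L-N-\frac12}{-N,\,\frac{\alpha-N}2,\,\frac{-\alpha-N}2}{1}.
\label{new}
\end{equation}
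\end{theo}

The series in \eqref{new} is again Saalsch\"utzian. For $\beta=\alpha$ the matrix $(P_{k,l,N}(-1))_{k,l}$ splits by parity into two Racah matrices of about half the size, whereas here it is a single Racah matrix of size $N+1$.

To state that there are no other reductions, we must say which formulas are admitted. Since \eqref{P} is a finite sum, the essential requirement is a bound on their size that does not depend on the indices.

\begin{defi}\label{def}
Fix $\alpha$ and $\beta$.
\begin{itemize}
\item The kernel has \emph{low order at $t$} if there is an integer $B$ with the following property. For every $k$ and $l$, the sequence $N\mapsto P^{\alpha,\beta}_{k,l,N}(t)$ is, for large $N$, a sum of $B$ sequences, each satisfying a nontrivial recurrence $\sum_{i=0}^3p_i(N)f_{N+id}=0$ with $1\le d\le B$ and polynomials $p_i$ of degree at most $B$.
\item The kernel has a \emph{single series form} if there is an integer $B$ with the following property. For every $k,l,N$, the function $P^{\alpha,\beta}_{k,l,N}(t)$ is, on some disc, a sum of at most $B$ terms $\phi(t)\,{}_pF_q(z(t))$ with $p,q\le B$, where $z$ and $\phi^{-1}d\phi/dt$ are algebraic functions defined by equations of total degree at most $B$.
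\end{itemize}
Subject to these bounds, all coefficients and parameters may depend on the indices in any way.
\end{defi}

Consider a ${}_2F_1$ or ${}_3F_2$ series of fixed argument, or a ${}_4F_3(1)$ series, whose parameters are linear in $k,l,N$ with rational slopes. Any four contiguous series of such a type are linearly related, with polynomial coefficients. So the series satisfies a recurrence as in Definition~\ref{def}. This remains true after multiplication by a hypergeometric term and after restriction to residue classes of $k,l,N$. Hence any finite sum of expressions like \eqref{kraw}, \eqref{new} or those of~\cite{JSV2} has low order.

\begin{theo}\label{fixed}
Let $\alpha,\beta>-1$ and $t\in\C\setminus\{0,1\}$. The kernel has low order at $t$ if and only if
\begin{itemize}
\item[(i)] $t=-1$, and $\alpha-\beta\in\Z$ or $\alpha+\beta\in\Z$; or
\item[(ii)] $\alpha,\beta\in\frac12+\Z$.
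\end{itemize}
It is an explicit linear combination of Racah polynomials in case (i), and of Krawtchouk polynomials in case (ii), with a number of terms bounded in terms of $\alpha$ and $\beta$.
\end{theo}

\begin{theo}\label{variable}
Let $\alpha,\beta>-1$. The kernel has a single series form if and only if $\alpha,\beta\in\frac12+\Z$.
\end{theo}

Thus, outside the half-integer case, the number of summations in \eqref{dbl} is minimal. Adding the two signs in \eqref{frac}, one sees that the fractional Hahn-Fourier transform has a single series form exactly when $\alpha\in\frac12+\Z$. Case (i) includes the parameters $\alpha-\beta=\pm1$ of the $\uu(2)_\alpha$ oscillator, for which an evaluation was anticipated in~\cite{JSV2}.

\section{Computation of the kernel}

\noindent{\bf Proof of Theorem~\ref{double}.}
By continuity we may assume $c\ne0$. Expand $t^n=\sum_r\binom nr(t-1)^r$ in \eqref{P}, put $z=N-n$, and note that
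\[
\binom nr w(n;\alpha,\beta,N)=\frac{(\alpha+1)_r}{r!}\,w(z;\beta,\alpha+r,N-r)\qquad(0\le z\le N-r).
\]
In view of \eqref{sym}, we need the expansion
\[
Q_k(z;\beta,\alpha,N)=\sum_{j=0}^{\min(k,N-r)}C_{kj}\,Q_j(z;\beta,\alpha+r,N-r)\qquad(z=0,\ldots,N-r).
\]
This is a limit case of a connection formula of Askey and Wilson~\cite[\S7.6]{GR}, and it can be found directly. Insert the standard inversion formula
\[
\frac{(-z)_i}{(\beta+1)_i}=(r-N)_i\sum_{j=0}^i\frac{(-i)_j(2j+c+r)}{j!\,(j+c+r)_{i+1}}\,Q_j(z;\beta,\alpha+r,N-r)\qquad(i\le N-r)
\]
in the series for $Q_k$. Terms with $i>N-r$ play no role, as $(-z)_i=(r-N)_i=0$ for them. The Pfaff-Saalsch\"utz theorem gives
\begin{align*}
C_{kj}&=\binom kj\frac{(k+c)_j(r-N)_j}{(-N)_j(j+c+r)_j}\;\hyp32{j-k,\,k+c+j,\,r-N+j}{j-N,\,2j+c+r+1}{1}\\
&=\binom kj\frac{(k+c)_j(r-N)_j(N+c+1)_k(-r)_{k-j}(2j+c+r)}{(-N)_k(N+c+1)_j(j+c+r)_{k+1}} .
\end{align*}
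By orthogonality,
\[
P^{\alpha,\beta}_{k,l,N}(t)=(-1)^{k+l}\frac{(\beta+1)_k(\beta+1)_l}{(\alpha+1)_k(\alpha+1)_l}
\sum_{r,j}(t-1)^r\frac{(\alpha+1)_r}{r!}\,C_{kj}C_{lj}\,h(j;\beta,\alpha+r,N-r).
\]
Now put $m=r+j$ and use
\begin{gather*}
(-r)_{k-j}=(-1)^{k-j}\frac{r!}{(m-k)!},\qquad \frac{(r-N)_j^2}{(N-m+1)_j(N-r)!}=\frac1{(N-m)!},\\
(m+c)_{N-r+1}=(m+c)_{N-m+1}(N+c+1)_j .
\end{gather*}
The result is \eqref{dbl}.
\mybox

\noindent{\bf Proof of Theorem~\ref{racah}.}
Write $P_{kl}$ for the left hand side of \eqref{new}. Here $c=1$, so the series for $Q_k$ is invariant under $k\to-1-k$. We extend $Q_k$, $P_{kl}$ and $b_k$ to negative $k$ by this symmetry. Then $b_k\ne0$ and $b_{k+2}/b_k=(\alpha-k-1)/(\alpha+k+2)$ for all $k$.

Vandermonde's theorem gives $(-1)^nw(n)Q_N(n)=\binom Nn(1-\alpha)_N/N!$. Summing against $Q_k$ and applying Bailey's ${}_2F_1(\frac12)$ theorem, one finds
\begin{equation}
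P_{kN}=P_{Nk}=\frac{2^N(1-\alpha)_N}{N!}\,\hyp21{-k,k+1}{1+\alpha}{\frac12}=\frac{2^N(1-\alpha)_N}{N!}\,b_k .
\label{row}
\end{equation}
With $\xi=2n-N+\alpha$, the recurrence relation~\cite[(9.5.3)]{KLS} takes the form
\begin{equation}
-\xi Q_k=a_kQ_{k+1}+a_{-1-k}Q_{k-1},\qquad a_k=\frac{(k+1+\alpha)(N-k)}{2k+1},
\label{ttr}
\end{equation}
for $n=0,\ldots,N$ and $-N-1\le k\le N$. At $t=-1$ one has $v=0$ and $u^2=-4$, so \eqref{lad} reduces to $g''=(\nu^2+\omega-\frac12-\kappa^2-\lambda^2)g$. Explicitly,
\[
\sum_{n=0}^N(-1)^nw(n)\,\xi^2Q_k(n)Q_l(n)=\big(N(N+2)+\alpha^2-k(k+1)-l(l+1)\big)P_{kl}.
\]
Applying \eqref{ttr} twice gives, for $|k|\le N$,
\[
a_ka_{k+1}P_{k+2,l}+d_kP_{kl}+a_{-1-k}a_{-k}P_{k-2,l}=-l(l+1)P_{kl},
\]
where $d_k$ does not depend on $l$. We eliminate $d_k$ by means of the case $l=N$ and \eqref{row}. For $k=N-2K$, $0\le K\le N$, the quotient $f_K=P_{kl}/b_k$ then satisfies
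\begin{align*}
L(L-N-\tfrac12)f_K={}&\frac{(k^2-\alpha^2)(N+k)(N+k+1)}{4(2k-1)(2k+1)}(f_{K+1}-f_K)\\
&+\frac{((k+1)^2-\alpha^2)(N-k)(N-k-1)}{4(2k+1)(2k+3)}(f_{K-1}-f_K).
\end{align*}
This is the recurrence~\cite[(9.2.3)]{KLS} of the Racah polynomials with parameters $(-N-1,-\frac12,\frac{\alpha-N-2}2,\frac{-\alpha-N-1}2)$. The first coefficient is nonzero for $K<N$, and the second vanishes for $K=0$. So $f_K$ equals $f_0$ times the ${}_4F_3$ series in \eqref{new}, and $f_0=P_{Nl}/b_N$ is given by \eqref{row}.
\mybox

\noindent{\bf Proof of sufficiency in Theorems~\ref{fixed} and~\ref{variable}.}
We recall how \eqref{kraw} arises. Let $K_i(z)={}_2F_1(-i,-z;-2N;2)$. For $\alpha=\beta=-\frac12$ one has $Q_k(n)=(-1)^n\binom{2N}{2n}\binom Nn^{-1}K_{2n}(N+k)$, see~\cite[\S4]{JSV2}. Hence
\[
P^{-1/2,-1/2}_{k,l,N}(t)=\frac{(\frac12)_N}{N!}\sum_n\binom{2N}{2n}t^nK_{2n}(N+k)K_{2n}(N+l).
\]
This is the even part of the classical Poisson kernel for Krawtchouk polynomials, which gives \eqref{kraw}.

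Now apply Lemma~\ref{contig} repeatedly. If $\alpha,\beta\in\frac12+\Z$, it reduces the kernel to \eqref{kraw}. If $\alpha-\beta\in\Z$, it reduces the kernel to the case where both parameters equal $\max(\alpha,\beta)$, which is evaluated at $t=-1$ in~\cite{JSV2}. If $\alpha+\beta\in\Z$ and $\alpha\notin\Z$, it reduces the kernel to the parameters $(\alpha_0,-\alpha_0)$, with $\alpha_0$ the fractional part of $\alpha$, and Theorem~\ref{racah} applies.
\mybox

For the converse statements, suppose that $\alpha$ and $\beta$ are not both in $\frac12+\Z$. By Lemma~\ref{contig}, each property of Definition~\ref{def} passes from $\beta+1$ to $\beta$, and also from $\beta$ to $\beta+1$ if $\beta\ne0$; similarly for $\alpha$. So we can move both parameters into $(-\frac12,\frac12]$, which does not affect condition~(i). In the next two sections we therefore assume
\begin{equation}
|\alpha|+|\beta|<1 .
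\label{small}
\end{equation}

\section{The kernel at a fixed value of $t$}

Fix $t\ne0,1$, so that $u\neq0$, and put $F=G'$. Differentiating \eqref{first}, and eliminating $G''$ by the sum of the two relations \eqref{lad}, we obtain the system
\begin{align}
G^+-G^-&=u(\nu F-\delta G),\label{E1}\\
u(F^+-F^-)+\delta u^2F&=v(G^+-G^-)+2v\nu(G^++G^-)-\nu\Lambda G.\label{E2}
\end{align}
For $Y_N=(G_N,G_{N-1},F_N,F_{N-1})^T$ it has the form $Y_{N+1}=T(\nu)Y_N$, where $A(\nu)T(\nu)$ and $A(-\nu)T(\nu)^{-1}$ are polynomial in~$\nu$.

We study this system for generic $k$ and $l$. Let $C\supset\C$ be an algebraically closed field, and let $\kappa,\lambda\in C$ be algebraically independent over $\C$. The system defines a four-dimensional space $\mathcal M$ over $C(\nu)$, with the components of $Y_N$ as a basis, on which the shift $S:N\to N+1$ acts.

\begin{prop}\label{irr1}
Under \eqref{small}, $\mathcal M$ is irreducible for $S$. If condition (i) of Theorem~\ref{fixed} fails, it is irreducible for every power $S^d$, $d\geq1$.
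\end{prop}

\noindent{\bf Proof.}
We compare the finite singularities with the behaviour at infinity, as in van Hoeij's Fuchs relations for difference equations~\cite{vH}.

\emph{Formal solutions.} We say that $\sigma^N\nu^e(c_0+c_1\nu^{-1}+\cdots)$, with $c_0\neq0$, has exponent $e$. Divide $G$ and $F$ by the formal series $\Theta_N=\nu^{\kappa+\lambda}(1+\cdots)$ defined by $\Theta_{N+1}/\Theta_N=(A(-\nu-1)/A(\nu))^{1/2}$. This replaces $A(\pm\nu)$ by $\nu^2\pm\nu+\mu+O(\nu^{-2})$, where $\mu=\frac14-\frac12(\kappa^2+\lambda^2)$. In this normalization, substituting $G=x^N\nu^{\epsilon-1}$ and solving \eqref{E1} for $F$ gives
\begin{align*}
G^\pm&=x^{N\pm1}\Big(\nu^{\epsilon+1}\pm\epsilon\nu^\epsilon+\big(\tbinom\epsilon2+\mu\big)\nu^{\epsilon-1}+\cdots\Big),\\
uF&=x^N\Big(u\nu^\epsilon+v\epsilon\nu^{\epsilon-1}+u\big(\tbinom\epsilon2+\mu+\delta\big)\nu^{\epsilon-2}+\cdots\Big).
\end{align*}
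The two sides of \eqref{E2} then differ by $x^N\big(u^2(\epsilon^2-\beta^2)\nu^\epsilon+O(\nu^{\epsilon-1})\big)$. With $y$ in place of $x$ one finds $\epsilon^2-\alpha^2$ in place of $\epsilon^2-\beta^2$. In the original normalization, the method of Frobenius thus yields four formal solutions, with $G$ of exponent $\kappa+\lambda-1+\epsilon$ and
\begin{equation}
(\sigma,\epsilon)=(x,\beta),\quad(x,-\beta),\quad(y,\alpha),\quad(y,-\alpha).
\label{types}
\end{equation}
As usual, one member of a pair may contain $\log\nu$. In all cases, the Casoratian of the $G$-components of a pair is free of logarithms and has exponent $2(\kappa+\lambda-1)-1$.

Since $x\ne y$, over $C((1/\nu))$ the system is the direct sum of two systems of dimension two with no common composition factor. So an invariant subspace is spanned by formal solutions: from each pair it takes nothing, everything, or one solution without logarithm.

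\emph{Irreducibility for $S$.} Suppose that the system has an invariant subspace over $C(\nu)$ of dimension $r\in\{1,2,3\}$. Let $\Pi(\nu)$ be its Pl\"ucker vector, scaled to have coprime polynomial entries. Then $(\wedge^rT)(\nu)\,\Pi(\nu)=\rho(\nu)\Pi(\nu+1)$, where $\rho$ is rational. The poles of $\rho$ are poles of $T$, and its zeros are poles of $T^{-1}$. Hence
\[
\rho=\rho_0\,\frac{(\nu-\frac12+\kappa)^{i_1}(\nu-\frac12+\lambda)^{j_1}}{(\nu+\frac12-\kappa)^{i_2}(\nu+\frac12-\lambda)^{j_2}} .
\]
The exterior product of $r$ formal solutions spanning the subspace is $\gamma_N\Pi(\nu)$, with $\gamma_{N+1}=\rho\gamma_N$. So $\rho$ has degree zero, $\rho_0$ is the product of their $\sigma$'s, and $\gamma$ has exponent $(i_1+i_2)(\kappa-\frac12)+(j_1+j_2)(\lambda-\frac12)$. This exponent lies in $r(\kappa+\lambda)+\C$. Therefore
\begin{equation}
i_1+i_2=j_1+j_2=r,
\label{count}
\end{equation}
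and $\gamma$ has exponent $r(\kappa+\lambda-1)$.

Let $E$ be the sum of the $\epsilon$'s of these $r$ solutions; by \eqref{small}, $E<1$. We now regard $G_N$ and $F_N$ as vectors with $r$ entries, one for each solution. Any $r\times r$ determinant formed from $G_N,G_{N-1},F_N,F_{N-1}$ is $\gamma_N$ times a polynomial.

If $r=1$, then $G_N/\gamma_N$ and $G_{N-1}/\gamma_N$ are nonzero polynomials of degree $E<1$. So they are constant, and so is $\rho$. This contradicts \eqref{count}.

If $r=2$, the nonzero polynomial $(G_N\wedge G_{N-1})/\gamma_N$ would have degree $-1$ if the two $\sigma$'s were equal. So they are different, $\rho_0=xy=1$, and the polynomial has degree $E$, hence is constant. The exterior product of \eqref{E1} with $G_N$ then shows that $A(\nu)\rho(\nu)+A(-\nu)$ is a polynomial divisible by $\nu$. Thus $\rho(0)=-1$. But \eqref{count} and $i_1+j_1=i_2+j_2$ give $\rho(0)=\big((2\kappa-1)/(2\lambda-1)\big)^{i_1-i_2}\neq-1$.

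If $r=3$, the Casoratian $W=G_{N+1}\wedge G_N\wedge G_{N-1}$ has exponent $3(\kappa+\lambda-1)+E-1$, because exactly two of the $\sigma$'s coincide. By \eqref{E1},
\[
A(\nu)W=u\nu\,F_N\wedge G_N\wedge G_{N-1},\qquad A(-\nu)W=-u\nu\,G_{N+1}\wedge G_N\wedge F_N .
\]
The two determinants on the right are $\gamma_N$ and $\gamma_{N+1}$ times polynomials of degree $E$, which must be constants. So $\rho$ is a constant multiple of $A(-\nu)/A(\nu)$, again contradicting \eqref{count}.

\emph{Irreducibility for $S^d$.} The space $\mathcal M$ is the sum of the shifts of an irreducible $S^d$-submodule, so it is semisimple for $S^d$. If it is reducible, the $C$-algebra of its $S^d$-endomorphisms has dimension greater than one. Conjugation by $S$ acts on this algebra with finite order and, by Schur's lemma, fixes only the scalars. Hence there is an endomorphism $\psi\neq0$ with $S\psi=\zeta\psi S$, where $\zeta\ne1$ is a root of unity. It is invertible, since its kernel is stable under $S$. Consequently, multiplication of $\sigma$ by $\zeta$ permutes the types \eqref{types}, with $\epsilon$ taken modulo $\Z$. This forces $\zeta=-1$, $t=x/y=-1$ and $\alpha\equiv\pm\beta\pmod\Z$, which is condition~(i).
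\mybox

\noindent{\bf Proof of necessity in Theorem~\ref{fixed}.}
Assume \eqref{small}, and suppose that (i) fails while the kernel has low order at $t$. The sequences $G_N$ then have the same property, with a larger $B$.

For no pair of integers $k,l$ does $G_N$ vanish at $t$ for all large $N$. Otherwise $G_N'$ would vanish too, by \eqref{first}. Then \eqref{pair} would make $G_N$ identically zero in $t$, whereas $P_{k,l,N}^{\alpha,\beta}(0)=w(0)\neq0$.

Choose an ultrafilter on the set of pairs $(k,l)$ that contains the complement of the zero set of every nonzero polynomial. The ultrapower $C$ of $\C$ is algebraically closed, and $\kappa,\lambda\in C$ are algebraically independent over $\C$. The ultrapower of the space of germs of sequences at $N=\infty$ is a vector space over $C(\nu)$, on which $S$ acts bijectively. In it, $G$ and $F$ form a solution of \eqref{E1}--\eqref{E2} with $G\ne0$.

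Take $d=B!$. By Proposition~\ref{irr1}, $G$ generates an irreducible $S^d$-module of dimension four. On the other hand, recurrences of bounded degree pass to the ultrapower, so $G$ lies in a finite sum of $S^d$-modules of dimension at most three. This contradicts the Jordan-H\"older theorem.
\mybox

\section{The kernel as a function of $t$}

By \eqref{pair}, the function $G=G_N$ satisfies the fourth order equation
\begin{equation}
v^{-1}D^-_{\nu+1}\,v^{-1}D^+_\nu\,G=16(\eta^2-\kappa^2)(\eta^2-\lambda^2)\,G,\qquad\eta=\nu+\tfrac12,
\label{ode}
\end{equation}
whose coefficients are rational in $t$. In this section $\kappa,\lambda,\nu$ are complex numbers, algebraically independent over $\Q(\alpha,\beta)$. Equation \eqref{ode} is Fuchsian, with the following exponents.
\begin{itemize}
\item At $t=0$ and at $t=\infty$, substitution of $G=t^{e}$ gives $\big((2e+\nu)^2-\alpha^2\big)\big((2e-\nu)^2-\beta^2\big)=0$. So at both points the leading powers of $t$ are
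\[
\mathcal E=\big\{\tfrac12(\nu+\beta),\ \tfrac12(\nu-\beta),\ \tfrac12(-\nu+\alpha),\ \tfrac12(-\nu-\alpha)\big\}.
\]
\item At $t=1$, the operators $D^+_\nu$ and $D^-_{\nu+1}$ multiply $\tau^{1+e}$, to leading order, by $4(e^2\pm2\eta e+2\eta^2-\kappa^2-\lambda^2)$. The indicial equation is $(e^2-\kappa^2-\lambda^2)^2=4\kappa^2\lambda^2$, so the exponents are $1\pm\kappa\pm\lambda$.
\item At $t=-1$, the leading part is $\partial^2v^{-1}\partial^2$, with exponents $0,1,3,4$. All solutions are holomorphic there, since \eqref{ode} is equivalent to \eqref{pair}.
\end{itemize}
Let $M_0,M_1,M_\infty$ be the local monodromies at $t=0,1,\infty$. The first two generate the monodromy group.

\begin{prop}\label{irr2}
Under \eqref{small}, every subgroup of finite index in the monodromy group of \eqref{ode} is irreducible.
\end{prop}

\noindent{\bf Proof.}
Suppose first that the whole group has an invariant subspace of dimension $r\in\{1,2,3\}$. Its Wronskian with respect to $t\,d/dt$ is $t^{e_0}(1-t)^{e_1}p(t)$, with $p$ a polynomial, and behaves like $t^{e_\infty}$ at infinity. Here $e_0$ and $e_\infty$ are sums of $r$ members of $\mathcal E$, and $e_1+\binom r2$ is a sum of $r$ exponents at $1$. In the relation $e_\infty-e_0=e_1+\deg p$ the numbers $\kappa$ and $\lambda$ must cancel, so $r=2$ and $e_1=1$. Now $e_0$ and $e_\infty$ belong to $\{\pm\nu,\frac12(\pm\alpha\pm\beta)\}$, and their difference is a positive integer. This contradicts \eqref{small}.

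Next suppose that a subgroup of finite index, which may be taken normal, is reducible. By Clifford's theorem it has two or four irreducible summands. It contains a power of $M_1$ with four distinct eigenvalues. So the summands are pairwise inequivalent and stable under $M_1$, and $M_0$ must permute them cyclically. Then $M_0$ is conjugate to $-M_0$, which means $\mathcal E+\frac12\equiv\mathcal E\pmod\Z$. This gives $\alpha,\beta\in\frac12+\Z$, again contradicting \eqref{small}.
\mybox

We need two general facts. The first is the structure theory of the differential equation of ${}_pF_q(z)$, due to Beukers and Heckman~\cite{BH} and Katz~\cite[\S\S3.5--3.7]{Katz}.
\begin{itemize}
\item[(H)] Over the algebraic closure of $\C(z)$, every composition factor of dimension greater than one of a hypergeometric equation is, up to a twist of rank one, an irreducible hypergeometric equation in a variable $\mathrm{const}\cdot z^{\pm1/d}$.
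\end{itemize}
Indeed, after removal of factors of rank one an irreducible hypergeometric equation remains. Such an equation is either induced from a hypergeometric equation in $z^{1/d}$, or stays irreducible over the algebraic closure, or splits there into factors of rank one. We also recall that an irreducible ${}_4F_3$ equation is singular only at $z=0,1,\infty$, and that its local monodromy $M$ at $z=1$ is a pseudo-reflection: $M-I$ has rank one. The second fact is a descent principle.
\begin{itemize}
\item[(D)] Let $\pi_1,\pi_2$ be projective representations of a group in dimension four, irreducible on all subgroups of finite index. If they agree on one such subgroup $\Gamma$, they are equal.
\end{itemize}
To see this, take $\Gamma$ normal. For any $g$, the element $\pi_1(g)^{-1}\pi_2(g)$ centralizes $\pi_1(\Gamma)$ in $PGL_4$. As a matrix it commutes with $\pi_1(\Gamma)$ up to a character of order dividing four. Schur's lemma, applied to the kernel of that character, shows that it is scalar.

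\medskip
\noindent{\bf Proof of necessity in Theorem~\ref{variable}.}
Assume \eqref{small}, and suppose that the kernel has a single series form. Then so has $G$.

Choose an ultrafilter on the triples $(k,l,N)$ as in the previous section, and form the ultraproduct of the fields of meromorphic functions on the discs of Definition~\ref{def}. Its field of constants is algebraically closed and has the cardinality of $\C$. We identify it with $\C$ by an isomorphism fixing $\alpha$ and $\beta$; then $\kappa,\lambda,\nu$ are algebraically independent over $\Q(\alpha,\beta)$. Because of the bound $B$, we obtain a nonzero solution of \eqref{ode} that is a finite sum of terms $\phi f$. In each term $\phi'/\phi$ is algebraic over $\C(t)$, and $f$ is constant or satisfies a hypergeometric equation in a nonconstant algebraic function of $t$.

By Proposition~\ref{irr2}, equation \eqref{ode} is irreducible over the algebraic closure of $\C(t)$. So it is a composition factor of the equation of one of these terms. By (H) it is isomorphic, up to a twist of rank one, to an irreducible hypergeometric equation $\mathcal H(z)$ of order four, where $z$ is a nonconstant algebraic function of $t$. This equation is not confluent: it would then have two different exponential parts at its irregular point, and no twist or finite cover could make it Fuchsian. Hence $\mathcal H$ is a ${}_4F_3$ equation. We conclude that, on some compact Riemann surface on which $t$ and $z$ are meromorphic, \eqref{ode} and $\mathcal H(z)$ have the same projective monodromy.

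We now determine $z$. No positive power of $M_0$, $M_1$ or $M_\infty$ has a triple eigenvalue, so $z\in\{0,\infty\}$ at all points above $t=0,1,\infty$. At two points with the same value of $z$, suitable positive powers of the local monodromies are projectively conjugate. The eigenvalue ratios of $M_1$ involve $\kappa$ and $\lambda$, whereas those of $M_0$ and $M_\infty$ do not. Replacing $z$ by $1/z$ if necessary, we therefore have $z=0$ above $t=1$, and $z=\infty$ above $t=0,\infty$. The monodromies of $\mathcal H$ at $0$ and $\infty$ then have infinite projective order, so $z$ has no other zeros or poles.

Take two zeros, or two poles, of $z$, of orders $n,n'$ and with ramification indices $e,e'$ over the $t$-line. The $n'$th power of the first local monodromy is projectively conjugate to the $n$th power of the second. Comparing the coefficients of $\kappa$, or of $\nu$, in the exponent differences gives $en'=e'n$. Since principal divisors have degree zero, the divisor of $z$ is a positive rational multiple of that of
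\[
s=-\frac{(1-t)^2}{4t}.
\]
In particular, every conjugate of $z$ over $\C(t)$ is of the form $\zeta z$, with $\zeta$ a root of unity. The equations $\mathcal H(z)$ and $\mathcal H(\zeta z)$ have the same projective monodromy on a finite cover, namely that of \eqref{ode}. By (D) this holds already on the $z$-line, and the local monodromy at $z=1$ shows that $\zeta=1$. So $z\in\C(t)$. As $s$ has a simple pole, $z$ is a constant multiple of a positive integer power of $s$.

By (D) again, the two projective monodromies agree on the $t$-line. At a point with $z=1$ the monodromy of \eqref{ode} is trivial, so this point must be a critical point of $z$. The only critical point other than $0,1,\infty$ is $t=-1$, with ramification index two. Hence $z$ has degree two and $z(-1)=1$, so $z=s$.

It follows that $M_0$ and $M_\infty$ are projectively conjugate. So $-\mathcal E$ is a translate of $\mathcal E$ modulo $\Z$, which gives $\alpha\equiv\pm\beta\pmod\Z$. By \eqref{small}, $\alpha=\pm\beta$, and thus $\delta=0$. But then \eqref{ode} is invariant under $t\to1/t$ and descends to an equation in $s$. By (D), this equation has the same projective monodromy as $\mathcal H(s)$. Its exponents at $s=1$ are $0,\frac12,\frac32,2$, so its local monodromy there has eigenvalues $1,-1,-1,1$. This is not a multiple of a pseudo-reflection, and we have a contradiction.
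\mybox

\section{Summary}

The Poisson kernel for dual Hahn polynomials is given, for all $t$ and all $\alpha,\beta>-1$, by the double series \eqref{dbl}. This determines the propagator of the $\su(2)_\alpha$ oscillator at all times. As a function of $t$, the kernel can be written with a bounded number of single hypergeometric series exactly when $\alpha,\beta\in\frac12+\Z$.

For fixed $t\ne0,1$ there are, up to integer shifts of the parameters, exactly three evaluations of low order. They are the Krawtchouk formula \eqref{kraw}, the formula of~\cite{JSV2} for $\beta=\alpha$ and $t=-1$, and the formula \eqref{new} for $\beta=-\alpha$ and $t=-1$. In particular, for $\alpha\notin\frac12+\Z$ the Racah form of the Hahn-Fourier transform occurs only at odd multiples of a quarter period, apart from the trivial case $t=1$.

One possibility is not covered by Theorems~\ref{fixed} and~\ref{variable}: a formula that holds only at an isolated value of $t$ and involves a series of higher order, such as ${}_5F_4(1)$. We know of no such formula outside the cases listed, but we have not excluded it.

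\end{document}
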